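\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand \RS{\mathbb R^{7}}
\newcommand \Rn{\mathbb R^{n}}
\newcommand \id{\mathrm{id}}
\newcommand \vol{\mathrm{vol}}
\newcommand \ip[2]{\langle #1, #2 \rangle}
\DeclareMathOperator \rk{rk}
\DeclareMathOperator \Ker{Ker}
\DeclareMathOperator \Span{Span}
\DeclareMathOperator \Range{Range}
\DeclareMathOperator \Tr{Tr}
\DeclareMathOperator \Div{div}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof that IP curvature tensors in dimension $7$ have rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebraic curvature tensor $R$ is IP if the spectrum of $R(X,Y)$ does not depend on the
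orthonormal pair $X,Y$. Nikolayevsky \cite{N} finished the classification of these tensors by showing
that in dimension $7$ every nonzero one has rank $2$. We give a short proof of his theorem. It uses
linear algebra, calculus and three textbook facts about spheres, and no earlier result on IP tensors.
\end{abstract}

\section{Introduction}\label{s:intro}

By an \emph{algebraic curvature tensor} in the Euclidean space $\Rn$ we mean a bilinear map $R$ that
assigns to vectors $X,Y$ an operator $R(X,Y)=-R(Y,X)$ on $\Rn$, subject to the pair symmetry and the
Bianchi identity:
$$
\ip{R(X,Y)Z}{W}=\ip{R(Z,W)X}{Y}, \qquad R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0 .
$$
Each operator $R(X,Y)$ is then skew-symmetric.

\begin{definition*}
The tensor $R$ is \emph{IP} if the operators $R(X,Y)$, with $X,Y$ orthonormal, all have the same
spectrum. Their common rank is the \emph{rank} of $R$. A Riemannian manifold is \emph{IP} if it has an
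IP curvature tensor in each tangent space.
\end{definition*}

\begin{example}[\cite{GLS}]\label{ex:phi}
An orthogonal involution $\phi$ and a number $C\ne0$ give an IP tensor of rank $2$, namely
$R(X,Y)Z=C(\ip{\phi Y}{Z}\phi X-\ip{\phi X}{Z}\phi Y)$. For $\phi=\id$ it has constant curvature.
\end{example}

\begin{example}[\cite{GLS,IP}]\label{ex:warp}
If $ds_K^2$ has constant curvature $K$, then the metric $dt^2+(Kt^2+at+b)\,ds_K^2$ is IP on the set
where $Kt^2+at+b>0$.
\end{example}

Ivanov and Petrova \cite{IP} described the IP tensors and manifolds for $n=4$. Gilkey, Leahy and
Sadofsky \cite{GLS} did so for $n=5,6$ and $n\ge9$, and Gilkey \cite{G} for $n=8$. The last dimension
was settled by the following result, of which we give a new proof.

\begin{theorem*}[Nikolayevsky \cite{N}]
If $R\ne0$ is an IP algebraic curvature tensor in $\RS$, then the rank of $R$ is $2$.
\end{theorem*}

As noted in \cite{N}, the Theorem and the results of \cite{G,GLS,IP} have the following consequence.

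\begin{corollary*}
For $n\ge5$, Example~\ref{ex:phi} gives all the nonzero IP tensors in $\Rn$. An IP manifold of
dimension $n\ge4$ whose curvature is not constant is locally given by Example~\ref{ex:warp}.
\end{corollary*}

The only earlier proof of the Theorem that we know is the one in \cite{N}. It starts from a theorem of
Gilkey \cite{G} which leaves two possible patterns of eigenvalues in rank greater than $2$. The first
pattern is reduced to the second by means of normed bilinear maps, Nagata's theorem on unique
factorization in the coordinate ring of a quadric, and the description of linear spaces of
skew-symmetric matrices of rank $2$. The second is excluded by a computation with block matrices.

We need none of these tools. A short degree argument replaces Gilkey's theorem, and the ranks $6$ and $4$
are then excluded independently of each other. In rank $6$, the new observation is that the Bianchi
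identity makes the Pfaffian vector of $R(X,Y)$ divergence-free as a function of $Y$. In rank $4$, it is
that a pointwise upper bound for the squared norm of the Jacobi operator coincides with a lower bound for
its mean value.

Several ingredients are borrowed. The study of the eigenbundles of $R(X,Y)$ for fixed $X$ goes back to
\cite{GLS,G}, and our Lemma~\ref{l:cases} is a weak form of Gilkey's theorem, as quoted in \cite{N}.
The comparison of degrees on $S^5$, the linearity of the kernel, and the product of operators in
\eqref{eq:PP} all come from \cite[Lemma~1]{N} and its proof. Differentiating the identity
\eqref{eq:cubic} is also a step in \cite[Section~2.2]{N}. Exterior powers are used in \cite{BMS} to find
the kernel in a similar problem for $3$-forms. The mean value formula \eqref{eq:mean} is classical (see,
for example, \cite{GV}), and viewing the eigenspaces of the Jacobi operator as distributions on a sphere
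is Chi's method \cite{Chi}. Apart from Facts~\ref{f:trivial}--\ref{f:hairy}, everything we use is proved
in Section~\ref{s:proof}.

\section{Proof of the Theorem}\label{s:proof}

A nonzero IP tensor has positive even rank. Suppose, for a contradiction, that $R$ is an IP tensor in $\RS$
of rank $4$ or $6$. For orthonormal $X,Y$, write the eigenvalues of $R(X,Y)$ as
$0,\pm i\lambda_1,\pm i\lambda_2,\pm i\lambda_3$, with $\lambda_j\ge0$. In Section~\ref{ss:red} we show
that, after rescaling $R$ and relabelling, one of the following holds:
\begin{enumerate}
\item[(a)] $(\lambda_1,\lambda_2,\lambda_3)=(1,1,\alpha)$ with $\alpha>0$, where $\alpha=1$ is allowed;
\item[(b)] $(\lambda_1,\lambda_2,\lambda_3)=(1,1,0)$.
\end{enumerate}
These cases are excluded in Sections~\ref{ss:a} and~\ref{ss:b}.

Whenever a unit vector $X$ has been fixed, we write, for $Y\in\RS$,
$$
A_Y=R(X,Y), \qquad q(Y)=\|Y\|^2-\ip{X}{Y}^2 .
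$$
The operator $A_Y$ is linear in $Y$ and has eigenvalues $0,\pm i\lambda_j\sqrt{q(Y)}$. By the pair
symmetry, the Bianchi identity takes the form
\begin{equation}\label{eq:bianchi}
\ip{A_UV}{W}+\ip{A_VW}{U}+\ip{A_WU}{V}=0 .
\end{equation}

The topology we need consists of three standard statements.

\begin{fact}\label{f:trivial}
A real vector bundle of rank $2$ over $S^m$, $m\ge3$, is trivial.
\end{fact}

\begin{fact}\label{f:borsuk}
A continuous map $g:S^m\to S^m$ with $g(-x)=-g(x)$ has odd degree.
\end{fact}

\begin{fact}\label{f:hairy}
A continuous tangent vector field on $S^6$ has a zero.
\end{fact}

\noindent
The first holds because $\pi_{m-1}(SO(2))=0$; see \cite[\S18]{St}. The other two are Borsuk's theorem and
the hairy ball theorem \cite[Proposition~2B.6 and Theorem~2.28]{H}.

\subsection{Reduction to two cases}\label{ss:red}

Fix a unit vector $X$, and let $S^5$ be the unit sphere of $X^\perp$. An \emph{invariant plane field} is
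a smooth family of two-dimensional subspaces $E(Y)\subset\RS$, $Y\in S^5$, such that $E(-Y)=E(Y)$ and
$A_Y$ maps $E(Y)$ onto itself.

\begin{lemma}\label{l:planes}
Two invariant plane fields $E_1,E_2$ cannot be orthogonal at every point of $S^5$.
\end{lemma}

\begin{proof}
We first show that an invariant plane field $E$ has an even unit section. On $E(Y)$, the operator $A_Y$
is a positive multiple of a rotation $I_Y$ through a right angle, and $I_{-Y}=-I_Y$. By
Fact~\ref{f:trivial}, $E$ has a smooth unit section $u$. As $S^5$ is simply connected,
$$
u(-Y)=\exp(\theta(Y)I_Y)\,u(Y)
$$
for a smooth real function $\theta$. Using this equation at both $Y$ and $-Y$, we get
$\theta(Y)-\theta(-Y)\in2\pi\mathbb Z$. This difference is constant by continuity, and it is odd, so it
vanishes. Hence $v(Y)=\exp(\frac12\theta(Y)I_Y)\,u(Y)$ satisfies $v(-Y)=v(Y)$.

Now suppose that $E_1\perp E_2$. Take even unit sections $v_1,v_2$ of $E_1,E_2$, and let $w(Y)=I_Yv_2(Y)$,
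an odd section of $E_2$. The vectors $v_1,v_2,w$ are orthonormal. Being smooth, the map $v_1:S^5\to S^6$
misses some point $p$. Let $s_Y$ be the reflection in the hyperplane $(v_1(Y)-p)^\perp$. It takes $v_1(Y)$
to $p$, and $s_{-Y}=s_Y$. Therefore
$$
f(Y)=s_Yv_2(Y), \qquad g(Y)=s_Yw(Y)
$$
are maps from $S^5$ to the unit $5$-sphere of $p^\perp$. They are pointwise orthogonal, so
$f\cos t+g\sin t$ is a homotopy between them. But $g$ is odd and has odd degree by Fact~\ref{f:borsuk},
whereas $f$ has even degree, because its fibres consist of antipodal pairs.
\end{proof}

\begin{lemma}\label{l:cases}
Up to rescaling and relabelling, either \emph{(a)} or \emph{(b)} holds.
\end{lemma}

\begin{proof}
At least two of the $\lambda_j$ are nonzero. If the nonzero ones were all distinct, the corresponding
spaces $\Ker(A_Y^2+\lambda_j^2\,\id)$ would be mutually orthogonal invariant plane fields, contrary to
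Lemma~\ref{l:planes}. So two nonzero $\lambda_j$ coincide, and we scale them to $1$.
\end{proof}

\subsection{Case (a), rank $6$}\label{ss:a}

\begin{lemma}\label{l:B}
For every unit vector $X$, there is a linear operator $B$ on $X^\perp$ such that $B^2=-\id$ and $A_YBY=0$
for all $Y\in X^\perp$.
\end{lemma}

\begin{proof}
Let $\omega$ be the differential $2$-form on $\RS$ whose value at the point $Y$ is
$\omega_Y(V,W)=\ip{A_YV}{W}$. Equation \eqref{eq:bianchi} says exactly that $d\omega=0$. Define the
Pfaffian vector field $P$ by
$$
\omega\wedge\omega\wedge\omega=6\alpha\,\iota_P\vol .
$$
Its components are homogeneous cubic polynomials in $Y$. The left-hand side is closed, so $\Div P=0$.

At a point $Y$ with $q(Y)\ne0$, we have $\omega_Y=\sqrt q\,(e^1\wedge e^2+e^3\wedge e^4+\alpha\,e^5\wedge e^6)$
in a suitable orthonormal basis. Hence $P(Y)=\pm q^{3/2}e_7$, this vector spans $\Ker A_Y$, and
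\begin{equation}\label{eq:PP}
\alpha^2PP^t=q\,(A_Y^2+q\,\id)(A_Y^2+\alpha^2q\,\id),
\end{equation}
since both sides equal $\alpha^2q^3e_7e_7^t$. In any fixed orthonormal coordinates, \eqref{eq:PP} is an
identity of polynomial matrices, and its diagonal shows that $q$ divides each $P_i^2$. The polynomial $q$
is a quadratic form of rank $6$, so it is irreducible and divides each $P_i$. Thus
$$
P(Y)=q(Y)\,BY
$$
for a linear operator $B$ on $\RS$, with $A_YBY=0$ and $\|BY\|^2=q(Y)$. In particular, $BX=0$.

At a unit vector $Y\perp X$, the equation $\Div P=0$ reads
$$
2\ip{BY}{Y}+\Tr B=0 .
$$
Summing over an orthonormal basis of $X^\perp$ gives $8\Tr B=0$, and so $\ip{BY}{Y}=0$. We have shown
that $\Ker R(X,Y)\perp Y$ for \emph{every} orthonormal pair $X,Y$. Since $R(Y,X)=-R(X,Y)$, it follows that
$\Ker R(X,Y)\perp X$ as well. Therefore $B$ preserves $X^\perp$. On that space it is both orthogonal and
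skew-symmetric, so its square is $-\id$.
\end{proof}

Fix $X$ and $B$ as in Lemma~\ref{l:B}, and consider the trilinear form
$$
\tau(U,V,W)=\ip{A_{BU}V}{W}, \qquad U,V,W\in X^\perp .
$$
It is skew-symmetric in $V,W$. It also vanishes when $U=V$, because $A_{BU}U=-A_{BU}B(BU)=0$. So $\tau$ is
alternating. As $\ip{A_UV}{W}=-\tau(BU,V,W)$, equation \eqref{eq:bianchi} becomes
$$
\tau(BU,V,W)+\tau(U,BV,W)+\tau(U,V,BW)=0 .
$$
Complexify, and take $U,V,W$ from a basis of eigenvectors of $B$. We obtain
$(\pm i\pm i\pm i)\,\tau(U,V,W)=0$, and the factor is never zero. Hence $\tau=0$. This means that, for
$Y\perp X$, the operator $A_Y$ maps $X^\perp$ into $\Span(X)$. Then $\rk A_Y\le2$, which excludes case (a).

\subsection{Case (b), rank $4$}\label{ss:b}

In this case, for every unit vector $X$ and all $Y\in\RS$,
\begin{equation}\label{eq:cubic}
A_Y^3=-q(Y)A_Y .
\end{equation}
Let $J_X$ be the Jacobi operator, $J_XU=R(U,X)X=-A_UX$. It is symmetric and $J_XX=0$. Its eigenvalues lie
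in $[-1,1]$, since $\|A_UX\|\le\sqrt{q(U)}\le\|U\|$.

\begin{lemma}\label{l:rank}
For every unit vector $X$, we have $\Tr J_X^2\le\rk J_X\le4$.
\end{lemma}

\begin{proof}
The first inequality follows from the bound on the eigenvalues. For the second, note that for a unit vector
$Y\perp X$, the operator $A_Y$ is an orthogonal complex structure on its four-dimensional range. If $A_YX$
were nonzero for all such $Y$, then $\Span(A_YX,A_Y^2X)$ and its orthogonal complement in $\Range A_Y$
would be two orthogonal invariant plane fields. So, by Lemma~\ref{l:planes}, $A_YX=0$ for some unit vector
$Y\perp X$.

Differentiate \eqref{eq:cubic} at this $Y$ in an arbitrary direction $U$:
$$
A_Y^2A_U+A_YA_UA_Y+A_UA_Y^2=-A_U-2\ip{Y}{U}A_Y .
$$
Applying both sides to $X$, we get $A_Y^2A_UX=-A_UX=J_XU$. Hence $\Range J_X\subset\Range A_Y$.
\end{proof}

\begin{lemma}\label{l:mean}
The mean value of $\Tr J_X^2$ over the unit sphere $S^6$ is at least $4$.
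\end{lemma}

\begin{proof}
In an orthonormal basis, put $R_{ijkl}=\ip{R(e_i,e_j)e_l}{e_k}$ and $\|R\|^2=\sum R_{ijkl}^2$. Each of the $42$
operators $R(e_i,e_j)$, $i\ne j$, contributes $4$ to this sum, so $\|R\|^2=168$. Squaring the Bianchi identity
$R_{iajb}-R_{ibja}=R_{ijab}$ and summing over all indices gives $\sum R_{iajb}R_{ibja}=\frac12\|R\|^2$.

The entries of $J_X$ are $\sum_{a,b}R_{iajb}x_ax_b$, and the mean value of $x_ax_bx_cx_d$ over $S^6$ is
$(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/(7\cdot9)$. So the mean value of
$\Tr J_X^2$ equals
\begin{equation}\label{eq:mean}
\frac1{63}\Bigl(\,\sum_{i,j}\bigl(\textstyle\sum_aR_{iaja}\bigr)^2+\frac32\|R\|^2\Bigr),
\end{equation}
which is at least $\frac1{63}\cdot\frac32\cdot168=4$.
\end{proof}

By Lemmas~\ref{l:rank} and~\ref{l:mean} and continuity, $\Tr J_X^2=\rk J_X=4$ for all $X\in S^6$. The spaces
$\Ker J_X\cap X^\perp$ therefore form a subbundle of rank $2$ in the tangent bundle of $S^6$. By
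Fact~\ref{f:trivial} it has a nowhere zero section, which contradicts Fact~\ref{f:hairy}. This excludes
case (b) and proves the Theorem. \qed

\end{document}
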